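\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\indw}{Ind_w}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[A First Order Proof of the Index Estimates]
{A First Order Proof of the Index Estimates for Free Boundary Constant Mean Curvature Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the eigenvalue and index estimates of Cavalcante and de Oliveira
for free boundary constant mean curvature surfaces in mean convex regions of $\R^3$ and
$\mathbb S^3$. One application of the Cauchy--Riemann operator and Stokes' theorem
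replaces the Weitzenb\"ock formula and the equations of Gauss and Codazzi.
\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a region of a Riemannian three-manifold. A compact surface $M$ in $W$ is a
\emph{free boundary CMC surface} if its mean curvature $H$ is constant and it meets
$\partial W$ orthogonally along $\partial M$. These surfaces make the area stationary when
the enclosed volume is fixed and the boundary may slide on $\partial W$. The \emph{index}
$\indw(M)$ counts the independent deformations of this kind that lower the area to second
order, and $M$ is \emph{stable} if there are none.

A small index forces a simple topology. The stable surfaces in a ball were classified by
Ros and Vergasta \cite{RV} and Nunes \cite{Nunes}, and Ros \cite{R08} bounded the topology
of those in mean convex regions of $\R^3$. For free boundary minimal surfaces, Sargent
\cite{PS} and Ambrozio, Carlotto and Sharp \cite{ACS} found lower bounds for the index that
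are linear in the first Betti number. Their test functions are built from harmonic
$1$-forms, following Palmer \cite{Palmer}, Ros \cite{R06} and Savo \cite{Savo}.

Cavalcante and de Oliveira proved the following theorem for constant mean curvature; we
use the statement in the 2018 preprint version of \cite{CdO}. Here $\lambda^J_\alpha$ and
$\lambda^\Delta_m$ are the eigenvalues of the Jacobi operator and of the Hodge Laplacian on
$1$-forms, as defined in Section \ref{preliminaries}.

\begin{theorem}\label{main}
Let $W\subset\R^3$ be a region bounded by a union of smooth mean convex surfaces. Let $M$
be a compact, connected, orientable free boundary CMC surface immersed in $W$, with
$\partial M$ in the regular part of $\partial W$. Then
\[
\lambda_\alpha^J\leq -2H^2+\lambda_m^\Delta
\qquad\text{whenever }\alpha\geq 1\text{ and }m>6(\alpha-1).
\]
If $M$ has genus $g$ and $k$ boundary components, then
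\[
\indw(M)\geq\frac{2g+k-4}{6}.
\]
\end{theorem}

Index zero gives back the restriction found in \cite{R08}.

\begin{corollary}[Ros]
If $M$ is stable, then either $g=0$ and $k\leq4$, or $g=1$ and $k\leq 2$.
\end{corollary}

Our argument also covers the spherical theorem of \cite{CdO}.

\begin{theorem}\label{sphere}
With the unit sphere $\mathbb S^3$ in place of $\R^3$, we have
\[
\lambda_\alpha^J\leq -2(H^2+1)+\lambda_m^\Delta\quad\text{for }m>8(\alpha-1),
\qquad
\indw(M)\geq\frac{2g+k-5}{8}.
\]
\end{theorem}

The proof in \cite{CdO} tests the second variation with the coordinates of a tangent field
$\xi$ and of its rotation $\star\xi$. It rests on a formula, imported from \cite{CdO1}, for
the Laplacian of each coordinate, and on a separate computation of normal derivatives along
$\partial M$. The simplest proof of the index bound that we know is that of Aiex and Hong
\cite{AH}, extended to capillary surfaces by Hong and Saturnino \cite{HS}. It avoids that
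formula, but it treats $\xi$ and $\star\xi$ one at a time, for harmonic $\xi$. The Gauss
curvature enters through the Weitzenb\"ock formula and is cancelled by the Gauss equation,
and the normal derivative of $|\xi|^2$ must still be computed.

We keep the test functions and the dimension count of these papers, and remove their second
order calculus. We regard $Z=\xi+i\star\xi$ as a single map into $\mathbb C^3$ and apply the
Cauchy--Riemann operator to it \emph{once}. The tangential part of the result gives the
Hodge energy of $\xi$, and the normal part gives the difference $\kappa_1-\kappa_2$ of the
principal curvatures. The term $-2H^2$ then comes from
\[
(\kappa_1-\kappa_2)^2-2(\kappa_1^2+\kappa_2^2)=-4H^2 .
\]
The intrinsic curvature never appears, and $\xi$ need not satisfy any equation. Thus one
identity, Lemma \ref{key}, serves for both assertions of both theorems.

For harmonic $\xi$, the identity itself can be found in \cite{CdO,AH}; our contribution is
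the way it is obtained. Trading the Dirichlet energy for the $\bar\partial$-energy is a
classical device, due to Lichnerowicz \cite{Lich} and used in second variation arguments
by Siu and Yau \cite{SY} and Micallef \cite{Mic}.

The case $H=0$ of Theorem \ref{main} needs a further paragraph, because a bound by $-2H^2$
then gives no negative direction. This point is passed over in the preprint version of
\cite{CdO}, and the degenerate case is excluded in \cite{AH,HS} by strict hypotheses. We
settle it by examining the case of equality, an idea used for minimal surfaces in
\cite{R06,ACS,CMS} and for planar domains in \cite{Mendes}.

Section \ref{preliminaries} fixes the notation, Section \ref{test} proves the identity,
and Section \ref{proofs} deduces the theorems.

\section{Preliminaries}\label{preliminaries}

Let $x:M\to W\subset\R^3$ be as in Theorem \ref{main}. Denote by $D$ the Euclidean
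derivative and by $\nabla$ the connection of $M$. Let $N$ be a unit normal and $A=-DN$ the
shape operator, with eigenvalues $\kappa_1,\kappa_2$, so that $2H=\kappa_1+\kappa_2$. Orient
$M$ and let $\star$ be the rotation by $+\pi/2$ in $TM$. Along $\partial M$, let $\eta$ be the
outward unit conormal and $T=\star\eta$ the positive unit tangent.

The free boundary condition says that $\eta$ is the outward unit normal $\nu$ of
$\partial W$. Hence $\{T,N\}$ is an orthonormal basis of $T\partial W$. With the convention
$II^{\partial W}(X,Y)=-\langle D_X\nu,Y\rangle$ of \cite{CdO}, mean convexity reads
\begin{equation}\label{meanconvex}
2H^{\partial W}=II^{\partial W}(T,T)+II^{\partial W}(N,N)\leq0 .
\end{equation}

The second variation of area is the quadratic form (see \cite{RV})
\[
Q(u)=Q(u,u)=\int_M\big(|\nabla u|^2-|A|^2u^2\big)+\int_{\partial M}II^{\partial W}(N,N)\,u^2 .
\]
The index $\indw(M)$ is the largest dimension of a subspace of
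\[
\mathcal F=\Big\{u\in C^\infty(M):\int_Mu=0\Big\}
\]
on which $Q$ is negative definite. The Jacobi operator is $Ju=-\diver\nabla u-|A|^2u$. We
write $\lambda_1^J\leq\lambda_2^J\leq\cdots\to\infty$ for its eigenvalues under the boundary
condition
\begin{equation}\label{robin}
\partial_\eta u+II^{\partial W}(N,N)\,u=0,
\end{equation}
and $\phi_1,\phi_2,\dots$ for orthonormal eigenfunctions. As in the proof of the comparison
in \cite{CdO}, no mean value condition is imposed on the $\phi_j$; see Remark
\ref{cylinder}. By Rayleigh's principle,
\begin{equation}\label{rayleighJ}
Q(u)\geq\lambda_\alpha^J\int_Mu^2\qquad\text{if }u\perp\phi_1,\dots,\phi_{\alpha-1}\text{ in }L^2(M).
\end{equation}

We identify $1$-forms with vector fields on $M$. A smooth field $\xi$ is \emph{tangential}
if $\langle\xi,\eta\rangle=0$ along $\partial M$. In a positive orthonormal frame, put
$\curl\xi=\langle\nabla_{e_1}\xi,e_2\rangle-\langle\nabla_{e_2}\xi,e_1\rangle$, and define the
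Hodge energy
\[
\mathcal E(\xi)=\int_M(\diver\xi)^2+(\curl\xi)^2 .
\]
The numbers $\lambda_1^\Delta\leq\lambda_2^\Delta\leq\cdots$ are the eigenvalues of this
form on tangential fields, that is, of the Hodge Laplacian with absolute boundary
conditions. (The relative conditions give the same spectrum, since $\star$ exchanges the
two.) The first $m$ eigenfields span an $m$-dimensional space $\mathcal L_m$ of tangential
fields, and
\begin{equation}\label{rayleighD}
\mathcal E(\xi)\leq\lambda_m^\Delta\int_M|\xi|^2\qquad\text{for }\xi\in\mathcal L_m .
\end{equation}

Let $\mathcal H$ be the space of tangential fields with $\diver\xi=\curl\xi=0$. We recall
three standard facts about it, with their proofs.

\begin{lemma}\label{harmonic}
We have $\dim\mathcal H\geq 2g+k-1$. The Euclidean coordinates of every $\xi\in\mathcal H$
lie in $\mathcal F$. If $\xi\in\mathcal H$ vanishes on a component of $\partial M$, then
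$\xi=0$.
\end{lemma}

\begin{proof}
Given a closed $1$-form $\omega$, solve the Neumann problem $\diver\nabla f=\diver\omega$,
$\partial_\eta f=\omega(\eta)$, which is compatible by the divergence theorem. Then
$\omega-df\in\mathcal H$. So $\mathcal H$ maps onto $H^1(M;\R)\cong\R^{2g+k-1}$.

The $j$-th coordinate of $\xi\in\mathcal H$ is $\diver(x_j\xi)$, whose integral is zero
because $\xi$ is tangential. Finally, $\xi+i\star\xi$ is a closed form of type $(1,0)$, hence
holomorphic. If it vanishes on a boundary arc, it vanishes identically by Schwarz
reflection.
\end{proof}

\section{Test functions and the Cauchy--Riemann operator}\label{test}

We view a vector field $\xi$ on $M$ as a map $M\to\R^3$, and write $Q(\xi)$ for the sum of
the values of $Q$ on its three coordinates.

\begin{lemma}\label{key}
Every tangential field $\xi$ satisfies
\begin{equation}\label{identity}
Q(\xi)+Q(\star\xi)=2\mathcal E(\xi)-4H^2\int_M|\xi|^2+4\int_{\partial M}H^{\partial W}|\xi|^2 .
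\end{equation}
\end{lemma}

\begin{proof}
For a positive orthonormal frame $e_1,e_2$, put $\varepsilon=e_1+ie_2$. Expanding the square
shows that any two real functions $u,v$ satisfy
\[
|\nabla u|^2+|\nabla v|^2=|\varepsilon(u+iv)|^2+2\,(du\wedge dv)(e_1,e_2).
\]
Apply this to each coordinate of $Z=\xi+i\star\xi$. Since $du\wedge dv=d(u\,dv)$, Stokes'
theorem gives
\begin{equation}\label{stokes}
\begin{split}
Q(\xi)+Q(\star\xi)={}&\int_M\big(|D_\varepsilon Z|^2-2|A|^2|\xi|^2\big)\\
&+2\int_{\partial M}\big(\langle\xi,D_T{\star\xi}\rangle+II^{\partial W}(N,N)|\xi|^2\big).
\end{split}
\end{equation}

To evaluate the first integrand at a point, choose the frame so that $\nabla e_j=0$ and
$Ae_j=\kappa_je_j$ at that point. There $D_{e_j}e_l=\kappa_j\delta_{jl}N$, and so
$D_\varepsilon\varepsilon=(\kappa_1-\kappa_2)N$. If $\xi=ae_1+be_2$, then
$Z=(a-ib)\varepsilon$, and the product rule gives
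\begin{equation}\label{dbar}
D_\varepsilon Z=(\diver\xi-i\curl\xi)\,\varepsilon+(\kappa_1-\kappa_2)(a-ib)\,N .
\end{equation}
The two terms are orthogonal and $|\varepsilon|^2=2$. As
$(\kappa_1-\kappa_2)^2-2|A|^2=-4H^2$, the first integrand is
$2(\diver\xi)^2+2(\curl\xi)^2-4H^2|\xi|^2$.

Along $\partial M$ we have $\xi=hT$ and $\star\xi=-h\nu$ for a function $h$. Hence
$\langle\xi,D_T{\star\xi}\rangle=h^2II^{\partial W}(T,T)$, and the second integrand is
$2H^{\partial W}|\xi|^2$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofs}

\subsection*{The eigenvalue comparison}
Ask that the six coordinates of $\xi$ and $\star\xi$ be orthogonal to
$\phi_1,\dots,\phi_{\alpha-1}$. These are $6(\alpha-1)<m$ linear conditions, so some nonzero
$\xi\in\mathcal L_m$ meets them. By \eqref{rayleighJ}, \eqref{identity},
\eqref{meanconvex} and \eqref{rayleighD},
\[
2\lambda_\alpha^J\int_M|\xi|^2\leq Q(\xi)+Q(\star\xi)\leq(2\lambda_m^\Delta-4H^2)\int_M|\xi|^2 .
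\]
This is the first assertion.

\subsection*{The index estimate}
Let $p=\indw(M)$. By Lemma \ref{harmonic}, it suffices to show that
$\dim\mathcal H\leq 6p+3$. Take a $p$-dimensional subspace $E\subset\mathcal F$ on which $Q$
is negative definite, and let $P$ be its $Q$-orthogonal complement in $\mathcal F$. Then
$\mathcal F=E\oplus P$, and $Q\geq0$ on $P$ by the maximality of $p$.

For $\xi\in\mathcal H$, it takes $3p$ linear conditions to put the coordinates of $\xi$ in
$P$, since they already lie in $\mathcal F$. It takes $3p+3$ conditions to do the same for
$\star\xi$. On the other hand, by \eqref{identity} and \eqref{meanconvex},
\begin{equation}\label{negative}
Q(\xi)+Q(\star\xi)\leq-4H^2\int_M|\xi|^2\qquad\text{for }\xi\in\mathcal H .
\end{equation}
If $H\neq0$, these $6p+3$ conditions therefore force $\xi=0$, and we are done.

Suppose now that $H=0$. We show that in fact $\dim\mathcal H\leq3p+1$. The operator $\star$
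is a parallel isometry and $|A\xi|=|\kappa_1||\xi|$, so
$|D\xi|^2=|\nabla\xi|^2+|A\xi|^2$ is unchanged when $\xi$ is replaced by $\star\xi$. Thus
$Q(\xi)=Q(\star\xi)\leq0$ on $\mathcal H$, by \eqref{negative}.

Let $\xi\in\mathcal H$ have its coordinates in $P$. Each coordinate $u$ then has $Q(u)=0$.
By the Cauchy--Schwarz inequality on $P$, it is $Q$-orthogonal to $P$, and hence to all of
$\mathcal F$:
\[
\int_Mv\,Ju+\int_{\partial M}v\,\big(\partial_\eta u+II^{\partial W}(N,N)u\big)=0
\qquad\text{for }v\in\mathcal F .
\]
Testing with $v$ that vanish on $\partial M$ shows that $Ju$ is constant. The first integral
is then always zero, so $u$ satisfies \eqref{robin}. Consequently $D_\eta\xi$ is a multiple
of $\xi=hT$ along $\partial M$, and there
\[
0=\diver\xi=\langle D_\eta\xi,\eta\rangle+\langle D_T(hT),T\rangle=T(h).
\]
Impose one more linear condition, that $h$ vanish at a fixed point of $\partial M$. Then
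$\xi$ vanishes on a whole boundary component, so $\xi=0$ by Lemma \ref{harmonic}. Hence
$\dim\mathcal H\leq 3p+1$, which completes the proof. \qed

\begin{proof}[Proof of Theorem \ref{sphere}]
View $\mathbb S^3$ in $\R^4$, so that fields have four coordinates. Lemma \ref{harmonic} is
unaffected. The derivative $D_{e_j}e_l$ acquires the term $-\delta_{jl}x$, which cancels in
$D_\varepsilon\varepsilon$, so \eqref{dbar} is unchanged. The potential of $Q$ is now
$|A|^2+2$, and \eqref{identity} therefore holds with $H^2+1$ in place of $H^2$. The two
counts above become $8(\alpha-1)$ and $8p+4$. The last case is not needed, since $H^2+1>0$.
\end{proof}

\begin{remark}\label{cylinder}
The comparison in Theorem \ref{main} has to be read for the spectrum of $Q$ on
$C^\infty(M)$, as we have done, since it is false for the spectrum on $\mathcal F$. Consider
the cylinder $\mathbb S^1\times[0,1]$ of radius one in the slab $\R^2\times[0,1]$. Here
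$|A|^2=1$ equals the first nonzero Neumann eigenvalue, so $Q\geq0$ on $\mathcal F$. However,
$-2H^2+\lambda_1^\Delta=-1/2$.
\end{remark}

\end{document}
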